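\documentclass[reqno]{amsproc}
\usepackage{amssymb}
\usepackage{mathrsfs}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand*{\cbb}{\mathbb C}
\newcommand*{\dbb}{\mathbb D}
\newcommand*{\tbb}{\mathbb T}
\newcommand*{\hh}{\mathcal H}
\newcommand*{\ee}{\mathcal E}
\newcommand*{\oo}{\mathcal O}
\newcommand*{\dmu}{\mathscr D(\mu)}
\newcommand*{\Ge}{\geqslant}
\newcommand*{\Le}{\leqslant}
\newcommand*{\is}[2]{\langle #1,#2\rangle}

\begin{document}
\title[The Cauchy dual subnormality problem]
{The Cauchy dual subnormality problem:\\ universality and new cyclic solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

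\begin{abstract}
We ask which $2$-isometries have a subnormal Cauchy dual. In full
generality this question turns out to be equivalent to deciding whether
an arbitrary Hilbert space operator is subnormal. In the cyclic case we
answer it for the Dirichlet-type spaces of all positive combinations of
Lebesgue measure and a Poisson kernel. Exactly one multiple of each
such measure is a solution, and its Cauchy dual is the shift on an
explicit non-radial weighted Bergman space.
\end{abstract}

\maketitle

\section{Introduction}
Chavan asked in \cite[Question~2.11]{Ch} whether the Cauchy dual of a
completely hyperexpansive operator must be subnormal, as it is for
weighted shifts \cite{At}. Anand, Chavan, Jab{\l}o\'nski and Stochel
gave a $2$-isometric counterexample \cite{ACJS1} and then a cyclic one
\cite{ACJS2}. It remains to say which $2$-isometries do have a
subnormal Cauchy dual; this is recorded as an open problem in
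\cite[Section~4]{JK}. The main sufficient conditions known are the
kernel condition and $\Delta$-regularity (see \cite{ACJS1,BS}). For
cyclic $2$-isometries, Chavan, Ghara and Reza \cite{CGR} restated the
problem as that of finding the measures $\mu$ on the unit circle for
which the shift on Richter's space $\dmu$ has a subnormal Cauchy dual.
As far as we know, the only solutions in the literature are the
multiples of Lebesgue measure and the measures supported by two
antipodal points \cite[Theorem~2.4]{CGR}. A two-point measure which is
not a solution appears in \cite{KS}.

Our first result deals with the general question (see
Proposition~\ref{core} and Theorem~\ref{univ}). Each $2$-isometry has a
\emph{core}, given by a closed formula, and its Cauchy dual is
subnormal exactly when the core is. Conversely, after a fixed affine
change of variable, \emph{every} contraction is the core of an analytic
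$2$-isometry of norm as close to $1$ as we please. A description of the
$2$-isometries with subnormal Cauchy dual therefore contains a
description of all subnormal operators.

Our second result concerns the cyclic question (see
Theorem~\ref{main}). We settle it for all measures with density
$c(1+\tau P_a)$, where $c,\tau>0$ and $P_a$ is a Poisson kernel. This
family contains the counterexamples of \cite{ACJS2}. For each $a$ and
$\tau$ there is exactly one $c$ for which the Cauchy dual is subnormal,
and it is determined by the vanishing of a hypergeometric integral.
This gives a two-parameter family of solutions which are neither
rotation invariant nor finitely supported. It also shows that no finite
part of the Bram--Halmos test decides the problem for cyclic
$2$-isometries (see Corollary~\ref{khyp}). We do not determine all
solutions $\mu$; in particular, we do not know whether there are any
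further ones.

The rest of the paper has four parts. The first introduces the core,
and the second constructs $2$-isometries with a prescribed core. The
third computes the moments of the Cauchy dual for the measures just
described. The last solves the resulting equation for $c$.

We now collect the notions and facts that will be used. Hilbert spaces
are complex and operators are bounded. The \emph{Cauchy dual} of a
left-invertible operator $T$ is $T'=T(T^*T)^{-1}$ (see \cite{Sh}). Put
$\Delta_T=T^*T-I$. We call $T$ \emph{concave} if
$T^*\Delta_TT\Le\Delta_T$, a \emph{$2$-isometry} if equality holds, and
\emph{analytic} if the ranges of its powers have zero intersection.
Completely hyperexpansive operators are concave. If $T$ is concave, then
$\Delta_T\Ge0$ by \cite[Lemma~1]{R88}, so $T'$ is a contraction. An
operator $S$ on $\hh$ is \emph{subnormal} if it has a normal extension,
and \emph{$k$-hyponormal} if
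\begin{align}\label{bh}
\sum_{i,j=0}^k\is{S^if_j}{S^jf_i}\Ge0,\qquad f_0,\dots,f_k\in\hh.
\end{align}
By the Bram--Halmos theorem, $S$ is subnormal if and only if it is
$k$-hyponormal for every $k$ (see \cite{Co}).

Let $m$ and $\lambda$ be the normalized arc length on the unit circle
$\tbb$ and the normalized area on the unit disc $\dbb$. The inner
product of the Hardy space $H^2$ is written $\is{\cdot}{\cdot}_{H^2}$.
For a finite positive measure $\mu$ on $\tbb$, the Dirichlet-type space
$\dmu$ is contractively contained in $H^2$, the polynomials are dense
in it, and
\begin{align}\label{gram}
\is{z^j}{z^k}_\mu=\delta_{jk}+\min\{j,k\}\int_\tbb z^{j-k}\,d\mu,
\qquad j,k\Ge0.
\end{align}
Multiplication by $z$ on $\dmu$ is a cyclic analytic $2$-isometry
$T_\mu$, and $\ker T_\mu^*$ consists of the constants. These facts and
the following converse are due to Richter \cite{R91}.
\begin{align}\label{richter}
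\begin{minipage}{70ex}
\emph{If $T$ is an analytic $2$-isometry and $\ker T^*$ is spanned by a
unit vector $e$, then $T$ is unitarily equivalent to $T_\mu$, where
$\int z^k\,d\mu=\is{\Delta_TT^ke}{e}$ for all $k\Ge0$.}
\end{minipage}
\end{align}
Finally, $P^2(\nu)$ denotes the closure of the polynomials in
$L^2(\nu)$, and $\partial=\partial/\partial z$.

\section{The core of a concave operator}
Let $T$ be a concave operator on $\hh$, and let $\ee_T$ be the closure
of the range of $\Delta_T$. Since
$\|\Delta_T^{1/2}Tf\|\Le\|\Delta_T^{1/2}f\|$, there is a unique
contraction $U_T$ on $\ee_T$ such that
\begin{align}\label{UT}
U_T\Delta_T^{1/2}=\Delta_T^{1/2}T.
\end{align}
It is an isometry when $T$ is a $2$-isometry.

\begin{dfn}
Let $A_T$ be the restriction of $(T^*T)^{-1}$ to $\ee_T$. The
\emph{core} of $T$ is the operator $R_T=A_T^{1/2}U_TA_T^{1/2}$ on
$\ee_T$.
\end{dfn}

The next proposition is elementary. It uses the standard description of
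a contraction by its defect operator and its isometric asymptote, and
it could also be deduced from Agler's criterion \cite{Ag}. For
$\Delta$-regular operators, compare \cite[Theorem~3.4]{BS}.

\begin{pro}\label{core}
If $T$ is concave, then $T'$ is subnormal if and only if $R_T$ is
subnormal.
\end{pro}

\begin{proof}
Put $S=T'$, $R=R_T$ and
$D=(I-S^*S)^{1/2}=\Delta_T^{1/2}(T^*T)^{-1/2}$. The range of $D$ is
dense in $\ee_T$, and \eqref{UT} gives
\begin{align}\label{DS}
DS=(T^*T)^{-1/2}U_T\Delta_T^{1/2}(T^*T)^{-1}=RD.
\end{align}
Suppose that $S$ is subnormal, with minimal normal extension $N$. Then
$N$ is a contraction, and $\|Df\|=\|(I-N^*N)^{1/2}f\|$ for $f\in\hh$.
By \eqref{DS}, the map $Df\mapsto(I-N^*N)^{1/2}f$ extends to an isometry
intertwining $R$ with $N$. Hence $R$ is subnormal.

For the converse, let $B$ be the square root of the strong limit of
$S^{*n}S^n$. Since $\|BSf\|=\|Bf\|$, there is an isometry $V$ on the
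closure of the range of $B$ with $VB=BS$. By \eqref{DS},
$\|S^jf\|^2-\|S^{j+1}f\|^2=\|R^jDf\|^2$ for $j\Ge0$. Summing over $j$,
we see that
\begin{align*}
f\longmapsto(Bf,\,Df,\,RDf,\,R^2Df,\dots)
\end{align*}
is an isometry. It intertwines $S$ with $V\oplus R\oplus R\oplus\cdots$,
which is subnormal if $R$ is.
\end{proof}

\section{A universal family of $2$-isometries}
The operators below have the triangular shape of the Brownian unitaries
of Agler and Stankus \cite{AS}. Subnormality for operators of this shape
has been studied under commutation assumptions on the entries (see
\cite{BS,CJJS}); no such assumption is made here. We also use the
classical fact that an operator with positive invertible real part is
congruent to a unitary one.

\begin{exa}\label{exU}
Fix $s\in(0,1)$. Choose $\delta\in(0,\frac12]$ so small that
$s(1+\delta)^2<1$ and the function $t/(1-t)$ varies by at most $\frac12$
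on the interval $[s(1-\delta),s(1+\delta)^2]$. Let $Z$ be a contraction
on a nonzero Hilbert space $\ee$. Set
\begin{gather*}
R=s(I+\delta Z),\qquad H=\operatorname{Re}R,\qquad
K=H^{-1/2}(\operatorname{Im}R)H^{-1/2},\\
A=H^{1/2}(I+K^2)^{1/2}H^{1/2}.
\end{gather*}
We have $s(1-\delta)I\Le H\Le s(1+\delta)I$ and $\|K\|\Le2\delta$.
Therefore $I\Le(I+K^2)^{1/2}\Le(1+\delta)I$ and
\begin{align}\label{Abd}
s(1-\delta)I\Le A\Le s(1+\delta)^2I.
\end{align}
From $R=H^{1/2}(I+iK)H^{1/2}$ we get $R^*A^{-1}R=RA^{-1}R^*=A$. Thus
$U:=A^{-1/2}RA^{-1/2}$ is unitary. Put
\begin{align*}
X=A(I-A)^{-1},\qquad Q=X^{1/2}UX^{-1/2}.
\end{align*}
By \eqref{Abd} and the choice of $\delta$, the spectrum of $X$ lies in
an interval of length $\frac12$, so $U^*XU\Le X+\frac12I$. Since
$A^{-1}=I+X^{-1}$, it follows that
\begin{align*}
A^{-1}-Q^*Q=X^{-1/2}(X+I-U^*XU)X^{-1/2}\Ge\tfrac12X^{-1}.
\end{align*}
Hence $E:=(A^{-1}-Q^*Q)^{1/2}$ is well defined and invertible. Define
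$T_Z$ on $\ee\oplus\ee\oplus\cdots$ by
\begin{align*}
T_Z(x_0,x_1,x_2,\dots)=(Qx_0,\,Ex_0,\,x_1,\,x_2,\dots).
\end{align*}
\hfill$\diamondsuit$
\end{exa}

\begin{thm}\label{univ}
Let $\varepsilon>0$. The numbers $s$ and $\delta$ in
Example~\textup{\ref{exU}} can be chosen so that the following hold for
all contractions $Z$ and $Y$ on nonzero Hilbert spaces\textup{:}
\begin{enumerate}
\item[(i)] $T_Z$ is an analytic $2$-isometry with
$\|T_Z\|\Le1+\varepsilon$, and its core is $s(I+\delta Z)$,
\item[(ii)] $T_Z'$ is subnormal if and only if $Z$ is subnormal,
\item[(iii)] $T_Z$ and $T_Y$ are unitarily equivalent if and only if $Z$
and $Y$ are, and $T_Z$ is irreducible if and only if $Z$ is.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Write $T=T_Z$ and identify $\ee$ with the first summand. Then
$T^*T=A^{-1}\oplus I$ and $\Delta_T=X^{-1}\oplus0$. By \eqref{Abd},
$\|T\|^2\Le s^{-1}(1-\delta)^{-1}$, which is at most $(1+\varepsilon)^2$
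if $s$ is close to $1$ and $\delta$ is small. The equality
$X^{-1/2}Q=UX^{-1/2}$ says that $\Delta_T^{1/2}T=U\Delta_T^{1/2}$. So $T$
is a $2$-isometry with $\ee_T=\ee$, $U_T=U$, $A_T=A$ and $R_T=R$.

Suppose that $y=(y_j)_{j\Ge0}$ lies in the range of every $T^n$. If
$y=T^nx$, then $y_0=Q^nx_0$ and $y_j=EQ^{n-j}x_0=EQ^{-j}y_0$ for
$1\Le j\Le n$. As $E$ is invertible and $Q$ is similar to a unitary
operator, the sequence $(EQ^{-j}y_0)_{j\Ge1}$ is square summable only if
$y_0=0$. Hence $y=0$, and $T$ is analytic.

(ii) Apply (i) and Proposition~\ref{core}.

(iii) The construction of $T_Z$ from $Z$ respects unitary equivalence
and orthogonal sums, and the construction of the core respects unitary
equivalence. This gives the first assertion, and shows that $T_Z$ is
reducible if $Z$ is. Now let $Z$ be irreducible, and let $P$ be an
orthogonal projection commuting with $T$. Then $P$ commutes with
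$\Delta_T$, so it leaves $\ee$ invariant, and $P|_\ee$ commutes with
$R_T$. Thus $P|_\ee$ is $0$ or $I$. Since $E$ is invertible, the spaces
$T^n\ee$, $n\Ge0$, span a dense subspace. Therefore $P$ is $0$ or $I$.
\end{proof}

Every operator is a multiple of a contraction. Proposition~\ref{core}
and Theorem~\ref{univ} thus show that deciding the subnormality of the
Cauchy dual of a $2$-isometry, or of a completely hyperexpansive
operator, is equivalent to deciding the subnormality of an arbitrary
operator.

\section{A family of Dirichlet-type spaces}
We turn to cyclic $2$-isometries. Rotating $\mu$ replaces $T_\mu$ by a
unimodular multiple of itself, up to unitary equivalence. We may
therefore take the pole of the Poisson kernel to be positive.

\begin{exa}\label{exW}
Let $a\in(0,1)$, $\tau>0$ and $c>0$. Put
\begin{align*}
P_a(z)=\frac{(1-a^2)z}{(z-a)(1-az)},\qquad W=c(1+\tau P_a),\qquad
d\mu=W\,dm.
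\end{align*}
On $\tbb$, the function $P_a$ is the Poisson kernel
$(1-a^2)/|z-a|^2$. Define $b\in(0,a)$ by
$b+b^{-1}=a+a^{-1}+\tau(a^{-1}-a)$. For fixed $a$, the map
$\tau\mapsto b$ is a bijection of $(0,\infty)$ onto $(0,a)$. With
$r=c\tau a$ and $h(z)=c+c\tau/(1-az)$, we have
\begin{align}\label{W}
W(z)=\frac{ca}{b}\,\frac{(z-b)(1-bz)}{(z-a)(1-az)}=h(z)+\frac r{z-a}.
\end{align}
Introduce the positive constants
\begin{align*}
\alpha_0=\frac{a(a-b)}{(1-a^2)(1-ab)},\qquad
\kappa=\frac{a(1-b^2)}{(a-b)(1-ab)},
\end{align*}
which do not depend on $c$, and the exponents
\begin{align}\label{albe}
\alpha=\frac1c,\qquad\beta=\frac{\alpha_0-\alpha}{\kappa}.
\end{align}
The multivalued function
\begin{align*}
F(z)=z^{\alpha-1}(z-b)^\beta(1-bz)^{-1-\beta}(1-az)
\end{align*}
has a single-valued modulus. Set
\begin{align}\label{omega}
\omega(z)=\frac{\alpha b}a\,|F(z)|^2
=\frac{\alpha b}a\,|z|^{2\alpha-2}
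\Big|\frac{z-b}{1-bz}\Big|^{2\beta}\Big|\frac{1-az}{1-bz}\Big|^2 .
\end{align}
Let $d\nu=\omega\,d\lambda$ on $\dbb$ and $M=\nu(\dbb)$. Then
$M<\infty$ if and only if $\beta>-1$. By \eqref{W}, $W\omega=1$ on
$\tbb$. \hfill$\diamondsuit$
\end{exa}

We keep this notation until the end of the paper, and we write
\begin{align*}
\varrho(z)=1-\frac{rz}{(z-a)^2},\qquad
L\phi=zW\,\partial\phi+\varrho\,\phi .
\end{align*}
The function $F$ is an integrating factor for $L$, as we show first.

\begin{lem}\label{factor}
Every branch of $F$ satisfies $(zWF)'=\varrho F$. Moreover,
$\varrho(b)=0$ if and only if $\beta=-1$.
\end{lem}

\begin{proof}
The poles of $\varrho/(zW)$ are simple and lie in $\{0,a,b,1/b\}$. The
residues at $0$ and $a$ are $\alpha$ and $-1$, and the function behaves
like $\alpha/z$ at infinity. Hence
\begin{align}\label{pf}
\frac{\varrho(z)}{zW(z)}=\frac\alpha z+\frac{1+\gamma}{z-b}
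+\frac{\gamma b}{1-bz}-\frac1{z-a}
\end{align}
for some constant $\gamma$. The left-hand side vanishes at $z=1/a$,
which gives
\begin{align*}
\alpha=\frac1{1-a^2}-\frac{1+\gamma}{1-ab}-\frac{\gamma b}{a-b}
=\alpha_0-\kappa\gamma .
\end{align*}
So $\gamma=\beta$. By \eqref{W}, the right-hand side of \eqref{pf} is
then the logarithmic derivative of $zWF$. The last assertion follows by
comparing the residues at $b$.
\end{proof}

Let $\oo$ be the space of functions holomorphic in the disc $|z|<1/a$.
For $q$ holomorphic in $\dbb$, put
\begin{align}\label{G}
Gq=q+zhq'+rz\Big(\frac{q-q(a)}{z-a}\Big)'
=Lq+\frac{rz\,q(a)}{(z-a)^2}.
\end{align}
Note that $G1=1$ and $G\oo\subseteq\oo$. Let $J\colon H^2\to\dmu$ be the
adjoint of the inclusion map, so that
\begin{align*}
\is f{Jg}_\mu=\is fg_{H^2},\qquad f\in\dmu,\ g\in H^2 .
\end{align*}
Part (i) of the next lemma is the usual description of the Cauchy dual
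through the Cauchy pairing (see \cite{Sh,CGR}).

\begin{lem}\label{GJ}
The following hold\textup{:}
\begin{enumerate}
\item[(i)] $J1=1$ and $T_\mu'Jg=J(zg)$ for $g\in H^2$, and the vectors
$Jp$, with $p$ a polynomial, are dense in $\dmu$,
\item[(ii)] $\is pq_\mu=\is p{Gq}_{H^2}$ for $p,q\in\oo$,
\item[(iii)] $G$ and $J$ are mutually inverse bijections of $\oo$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By \eqref{gram}, $J1=1$. The operator $T_\mu'^*$ is a left inverse
of $T_\mu$ which vanishes on the constants. It is therefore the backward
shift $f\mapsto(f-f(0))/z$, and this gives $T_\mu'Jg=J(zg)$. A function
orthogonal to every $Jz^k$ has zero Taylor coefficients.

(ii) Let $w_n=c\delta_{n0}+c\tau a^{|n|}$ be the Fourier coefficients of
$W$. The first formula in \eqref{G} gives
\begin{align*}
Gz^j=z^j+j\sum_{k\Ge j}w_{k-j}z^k+\sum_{k<j}k\,w_{k-j}z^k .
\end{align*}
By \eqref{gram}, the $k$th Taylor coefficient of $Gq$ equals
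$\is q{z^k}_\mu$ when $q$ is a polynomial. By density and continuity,
this is true for all $q\in\dmu$. Expanding $p$ in its Taylor series, we
get (ii).

(iii) It follows from (ii) that $JGq=q$ for $q\in\oo$. Let $g\in\oo$ and
$q=Jg$. The description of the Taylor coefficients of $Gq$ shows that
$Gq=g$ in $\dbb$. By \eqref{G}, $q$ solves the linear equation
\begin{align}\label{ode}
zWq'+\varrho q=g-\frac{rz\,q(a)}{(z-a)^2}.
\end{align}
This equation has no singular points in the annulus $a<|z|<1/a$.
Continuing $q$ along radii, we see that $q\in\oo$.
\end{proof}

The moments of $T_\mu'$ differ from those of $\nu$ by a form of rank at
most one.

\begin{lem}\label{moments}
If $\beta>-1$, then
\begin{align}\label{star}
\is{Jf}{Jg}_\mu=\int_\dbb f\bar g\,d\nu
+(1-M)\,(Jf)(a)\,\overline{(Jg)(a)},\qquad f,g\in\oo.
\end{align}
\end{lem}

\begin{proof}
By Lemma~\ref{factor}, $(L\phi)\,\omega=\partial(zW\omega\phi)$ away
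from $0$, $a$ and $b$. Green's formula reads
$\int_\dbb\partial\Psi\,d\lambda=\int_\tbb\bar z\Psi\,dm$, and
$W\omega=1$ on $\tbb$. Therefore
\begin{align}\label{green}
\int_\dbb L\phi\,d\nu=\int_\tbb\phi\,dm
\end{align}
for every smooth $\phi$ which vanishes near $0$, $a$ and $b$. This holds
whatever the value of $\beta$.

If $\beta>-1$, then \eqref{green} holds also for $\phi=q\bar g$, where
$q,g\in\oo$ and $q(a)=0$. Indeed, $zW\omega\phi$ is then smooth at $a$,
and the circles of radius $\eta$ about $0$ and $b$ contribute
$O(\eta^{2\alpha})$ and $O(\eta^{2\beta+2})$ to Green's formula. In view
of \eqref{G}, this means that
\begin{align}\label{ideal}
\int_\dbb(Gq)\,\bar g\,d\nu=\is qg_{H^2},\qquad q,g\in\oo,\ q(a)=0.
\end{align}
Consider the Hermitian form
\begin{align*}
\mathsf e(p,q)=\int_\dbb Gp\,\overline{Gq}\,d\nu-\is pq_\mu,
\qquad p,q\in\oo .
\end{align*}
By \eqref{ideal} and Lemma~\ref{GJ}(ii), it vanishes when $p(a)=0$. By
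symmetry, it vanishes when $q(a)=0$. Hence
$\mathsf e(p,q)=\mathsf e(1,1)\,p(a)\overline{q(a)}$, and
$\mathsf e(1,1)=M-1$. Now take $p=Jf$ and $q=Jg$, and use
Lemma~\ref{GJ}(iii).
\end{proof}

\begin{pro}\label{mass}
The operator $T_\mu'$ is subnormal if and only if $M=1$. In this case it
is unitarily equivalent to multiplication by $z$ on $P^2(\nu)$.
\end{pro}

\begin{proof}
If $M=1$, then by \eqref{star} and Lemma~\ref{GJ}(i) the map
$p\mapsto Jp$ extends to a unitary operator from $P^2(\nu)$ onto $\dmu$.
It intertwines multiplication by $z$ with $T_\mu'$.

Conversely, suppose that $T_\mu'$ is subnormal. Its minimal normal
extension is a contraction. Evaluating the spectral measure at the
vector $1$, we obtain a probability measure $\sigma$ on $\bar\dbb$ such
that $\int f\bar g\,d\sigma=\is{Jf}{Jg}_\mu$ for all polynomials, and
hence for all $f,g\in\oo$. Taking $f=Gq$ gives
\begin{align}\label{sigma}
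\int(Gq)\,\bar g\,d\sigma=\is qg_{H^2},\qquad q,g\in\oo .
\end{align}
In particular, $\int L\phi\,d\sigma=\int\phi\,dm$ whenever
$\phi=(z-a)\chi$ and $\chi$ is a polynomial in $z$ and $\bar z$. The
coefficients of the differential operator $\chi\mapsto L((z-a)\chi)$
extend continuously to $\bar\dbb$. By approximation in $C^1(\bar\dbb)$,
the identity holds for every smooth $\phi$ with compact support in
\begin{align*}
\Omega=\{z\colon|z|<1/a\}\setminus\{0,a,b\}.
\end{align*}
Comparing with \eqref{green}, we see that the distribution
$u=\sigma-\nu$ satisfies $\partial(zWu)=\varrho u$ in $\Omega$. The
functions $zW$ and $F$ have no zeros or poles there, so
Lemma~\ref{factor} gives $\partial(u/F)=0$ locally. By Weyl's lemma, $u$
is a real analytic function on the connected set $\Omega$. It vanishes
for $1<|z|<1/a$, and so it vanishes identically.

Thus $M\Le1$, whence $\beta>-1$, and $\sigma-\nu$ is a measure carried
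by $\{0,a,b\}$. Subtract \eqref{ideal} from \eqref{sigma}, with
$q=(z-a)^2$. Since $g$ is arbitrary, $\sigma(\{\zeta\})\,(Gq)(\zeta)=0$
for $\zeta=0,a,b$. By \eqref{G},
\begin{align*}
(Gq)(0)=a^2,\qquad(Gq)(a)=ar,\qquad(Gq)(b)=\varrho(b)(b-a)^2,
\end{align*}
and none of these numbers is zero, by Lemma~\ref{factor}. Therefore
$\sigma=\nu$ and $M=1$.
\end{proof}

\section{The new cyclic solutions}
We now fix $a$ and $\tau$ and let $c$ vary. By \eqref{albe}, $\beta$ is
an increasing function of $c$, and $-1<\beta<0$ exactly when
$\alpha_0<\alpha<\alpha_0+\kappa$. For such $\alpha$, define
\begin{align*}
\Pi(\alpha)=\int_b^{1/b}F(t)\,dt
=\int_b^{1/b}t^{\alpha-1}(t-b)^\beta(1-bt)^{-1-\beta}(1-at)\,dt,
\end{align*}
where all powers are positive.

\begin{lem}\label{exist}
There is $c>0$ for which $M=1$. For every such $c$ we have
$-1<\beta<0$.
\end{lem}

\begin{proof}
Let $\beta\Ge0$. The measure $\alpha|z|^{2\alpha-2}d\lambda$ is radial
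and has mass $1$. Hence \eqref{omega} yields
\begin{align*}
M\Le\frac ba\,\Big\|\frac{1-az}{1-bz}\Big\|_{H^2}^2
=\frac ba\Big(1+\frac{(a-b)^2}{1-b^2}\Big)=1-\frac1\kappa<1 .
\end{align*}
If $\beta\Le-1$, then $M=\infty$. As a function of $\beta\in(-1,0]$, the
number $M$ is continuous, and by Fatou's lemma it tends to $\infty$ as
$\beta\to-1$. The intermediate value theorem completes the proof.
\end{proof}

\begin{lem}\label{period}
If $M=1$, then $\Pi(\alpha)=0$.
\end{lem}

\begin{proof}
By \eqref{star} with $f=1$, we have
$\int\bar g\,d\nu=\overline{g(0)}$ for every polynomial $g$. The
function
\begin{align*}
\Gamma(z)=\int_\dbb\frac{d\nu(\zeta)}{\bar z-\bar\zeta}
\end{align*}
therefore equals $1/\bar z$ for $|z|>1$. It is continuous on
$\cbb\setminus\{0,b\}$, and $\partial\Gamma=\omega$ in $\dbb$ in the
sense of distributions.

The domain $\Sigma=\cbb\setminus\big((-\infty,b]\cup[1/b,\infty)\big)$
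is simply connected and invariant under $z\mapsto1/\bar z$. Take the
branch of $F$ on $\Sigma$ which is positive on $(b,1)$, and let $\Phi$
be a primitive of it. On $\Sigma\cap\dbb$ put
\begin{align*}
u(z)=\frac a{\alpha b}\cdot\frac{\Gamma(z)-1/\bar z}{\overline{F(z)}} .
\end{align*}
Then $\partial u=F$. So $u(z)-\Phi(z)+\Phi(1/\bar z)$ is antiholomorphic
on $\Sigma\cap\dbb$. It has boundary value $0$ on $\tbb\setminus\{-1\}$,
and hence it vanishes identically. In particular,
\begin{align*}
u(x)=-\int_x^{1/x}F(t)\,dt,\qquad b<x<1 .
\end{align*}
Let $d=x-b$ tend to $0$. Since $\omega(\zeta)=O(|\zeta-b|^{2\beta})$
near $b$, we have $\Gamma(x)=O\big(d^{2\beta+1}+\log(1/d)\big)$. Also
$1/F(x)=O(d^{-\beta})$. As $-1<\beta<0$ by Lemma~\ref{exist}, it follows
that $u(x)\to0$.
\end{proof}

\begin{lem}\label{unique}
The function $\Pi$ has at most one zero in
$(\alpha_0,\alpha_0+\kappa)$.
\end{lem}

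\begin{proof}
It is enough to show that $\Pi'(\alpha)>0$ whenever $\Pi(\alpha)=0$. By
\eqref{albe},
\begin{align*}
\Pi'(\alpha)=\int_b^{1/b}F\psi\,dt,\qquad\text{where}\quad
\psi(t)=\log t-\frac1\kappa\log\frac{t-b}{1-bt}.
\end{align*}
The definition of $\kappa$ and \eqref{W} give
\begin{align}\label{psi}
t\psi'(t)=1-\frac{(a-b)(1-ab)\,t}{a(t-b)(1-bt)}
=\frac ba\,\frac{(t-a)(1-at)}{(t-b)(1-bt)}=\frac c{W(t)}.
\end{align}
Put
\begin{align*}
y(t)=\psi(t)-\psi(a),\qquad v(t)=\frac{(t-a)^2}t,\qquad\chi=\frac yv .
\end{align*}
Both $y$ and $v$ have a double zero at $a$, so $\chi$ is smooth on
$(b,1/b)$. The function $tWFy$ is smooth on $(b,1/b)$ as well, and it
tends to $0$ at both ends because $-1<\beta<0$. By Lemma~\ref{factor}
and \eqref{psi}, its derivative is $F(c+\varrho y)=F(c+y-r\chi)$. If
$\Pi(\alpha)=0$, integration gives
\begin{align}\label{Pi'}
\Pi'(\alpha)=\int_b^{1/b}Fy\,dt=r\int_b^{1/b}F\chi\,dt
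=r\int_b^{1/b}F\,\big(\chi-\chi(1/a)\big)\,dt .
\end{align}

Now $F(t)$ has the sign of $1-at$. We claim that so does
$\chi(t)-\chi(1/a)$. For $t\neq a$, the number $\chi(t)$ is the mean
value, over the interval with ends $a$ and $t$ and with respect to the
measure $|dv|$, of the function
\begin{align*}
\theta(t)=\frac{y'(t)}{v'(t)}
=\frac ba\cdot\frac{1-at}{1-bt}\cdot\frac t{(t+a)(t-b)} .
\end{align*}
Also $\chi(a)=\theta(a)$. On $(b,1/a)$ the last two factors are positive
and strictly decreasing, and hence so is $\theta$. Therefore
$\chi(t)>\chi(1/a)>0$ for $b<t<1/a$. On $(1/a,1/b)$ we have $\theta<0$,
and so $\chi(t)<\chi(1/a)$ there. This proves the claim, and \eqref{Pi'}
shows that $\Pi'(\alpha)>0$.
\end{proof}

We can now prove the main result on cyclic $2$-isometries.

\begin{thm}\label{main}
Let $a\in(0,1)$ and $\tau>0$. For $c>0$ let $d\mu=c(1+\tau P_a)\,dm$,
and use the notation of Example~\textup{\ref{exW}}. Then the following
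conditions are equivalent\textup{:}
\begin{enumerate}
\item[(i)] the Cauchy dual $T_\mu'$ is subnormal,
\item[(ii)] $\int_\dbb\omega\,d\lambda=1$,
\item[(iii)] $-1<\beta<0$ and
$\displaystyle\int_b^{1/b}t^{\alpha-1}(t-b)^\beta(1-bt)^{-1-\beta}(1-at)\,dt=0$.
\end{enumerate}
They hold for exactly one value of $c$. For this value, $T_\mu'$ is
unitarily equivalent to multiplication by $z$ on
$P^2(\omega\,d\lambda)$.
\end{thm}

\begin{proof}
The equivalence of (i) and (ii) and the last sentence are
Proposition~\ref{mass}. By Lemmas~\ref{exist} and~\ref{period}, (ii)
holds for at least one $c$ and implies (iii). By Lemma~\ref{unique},
(iii) holds for at most one $c$. So (ii) and (iii) hold for the same
single value of $c$.
\end{proof}

Some of the solutions can be written down in radicals.

\begin{exa}
Let $y=2+\sqrt{11/3}$, so that $3y^2-12y+1=0$. Put
\begin{align*}
x=\sqrt y,\qquad b=x-\sqrt{y-1}\approx0.271,\qquad
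a=\frac{2x}{3y-1}\approx0.368,\qquad c=\frac12 .
\end{align*}
Using $b+b^{-1}=2x$, one finds that
\begin{align*}
\alpha_0+\frac\kappa2=\frac{(3y-1)^2}{(9y-1)(y-1)}+\frac{3y-1}{3y+1}=2 .
\end{align*}
Thus $\alpha=2$ and $\beta=-\frac12$. The substitution
$t=x+\sqrt{y-1}\,\cos\vartheta$ shows that $\Pi(2)$ is a multiple of
$x-\frac a2(3y-1)$, which is $0$. Hence, for
\begin{align*}
d\mu=\frac a{2b}\,\Big|\frac{z-b}{z-a}\Big|^2dm,
\qquad
d\nu=\frac{2b}a\,\frac{|z|^2\,|1-az|^2}{|z-b|\,|1-bz|}\,d\lambda,
\end{align*}
the Cauchy dual of $T_\mu$ is the shift on $P^2(\nu)$.
\hfill$\diamondsuit$
\end{exa}

\begin{cor}\label{khyp}
For every integer $k\Ge1$ there is a cyclic analytic $2$-isometry whose
Cauchy dual is $k$-hyponormal but not subnormal.
\end{cor}

\begin{proof}
Fix $a$ and $\tau$, and let $c_0$ be the value of $c$ given by
Theorem~\ref{main}. Let $c$ range over a compact neighbourhood of $c_0$
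on which $\beta>-1$, and fix $\rho\in(a,1)$. The constants below do not
depend on $c$.

Put $g=1/(1-az)$ and $q=Jg$. For every polynomial $p$,
\begin{align*}
\ell(p):=(Jp)(a)=\is{Jp}g_{H^2}=\is{Jp}{Jg}_\mu=\is pq_{H^2}.
\end{align*}
We have $\|q\|_{H^2}\Le\|g\|_{H^2}$, which bounds $q(a)$ and the values
of $q$ on $|z|=\rho$. Applying Gronwall's inequality to \eqref{ode}
along radii, we bound $q$ on $|z|=1/\rho$. Hence
$|\ell(p)|\Le C_1\max_{|z|=\rho}|p|$.

Let $p_0,\dots,p_k$ be polynomials and $\phi=\sum_{j=0}^k\bar z^jp_j$.
Then $\bar\partial^{k+1}\phi=0$. By interior elliptic estimates, the
derivatives of $\phi$ of order at most $k$ are bounded on $|z|=\rho$ by
a constant times the $L^2$ norm of $\phi$ on the annulus $a<|z|<1$.
Since $k!\,p_k=\bar\partial^k\phi$, downward induction gives a bound of
the same kind for each $p_j$. The weight $\omega$ is bounded below on
the annulus, so $\max_{|z|=\rho}|p_j|\Le C_2\|\phi\|_{L^2(\nu)}$.

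By Lemma~\ref{GJ}(i) and \eqref{star}, the sum in \eqref{bh} for
$S=T_\mu'$ and $f_j=Jp_j$ equals
\begin{align*}
\int_\dbb|\phi|^2d\nu
+(1-M)\sum_{i,j=0}^k\ell(z^ip_j)\overline{\ell(z^jp_i)}
\Ge\big(1-C_3|1-M|\big)\int_\dbb|\phi|^2d\nu .
\end{align*}
The vectors $Jp$ are dense, and $M\to1$ as $c\to c_0$. So $T_\mu'$ is
$k$-hyponormal for all $c$ near $c_0$. By Theorem~\ref{main}, it is not
subnormal unless $c=c_0$.
\end{proof}

We end by locating the counterexamples of \cite{ACJS2} in our family.

\begin{rem}
Let $x>0$ and $a=1/\sqrt2$. The $2$-isometry $T$ of
\cite[Example~4.1]{ACJS2} acts on an orthonormal basis
$\{e_n\}_{n\Ge0}$. It sends $e_0$ to $ae_0+(\frac12+x)^{1/2}e_1$, and it
sends $e_n$ to a positive multiple of $e_{n+1}$ for $n\Ge1$. The
operator $\Delta_T$ is diagonal and injective, with first entries $x$
and $x/(1+2x)$. So $T$ has no unitary summand, and it is analytic by the
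Wold-type decomposition of \cite{Sh}. The kernel of $T^*$ is spanned by
$(\frac12+x)^{1/2}e_0-ae_1$. Computing the moments in \eqref{richter},
we find that $T$ is unitarily equivalent to $T_\mu$ with
\begin{align*}
d\mu=\Big(\frac x{1+2x}+\frac{x^2}{1+x}\,P_a\Big)dm .
\end{align*}
Here $b=a/(1+x)$ and $\varrho(b)=0$, so $\beta=-1$ by
Lemma~\ref{factor}. Theorem~\ref{main} shows that $T'$ fails to be
subnormal for every $x>0$; this was proved in
\cite[Theorem~4.4]{ACJS2} for small $x$. It also shows that there is
exactly one $t>0$ for which $T_{t\mu}'$ is subnormal, and that $t>1$.
\end{rem}

\begin{thebibliography}{99}
\bibitem{Ag} J. Agler, Hypercontractions and subnormality,
\emph{J. Operator Theory} \textbf{13} (1985), 203--217.

\bibitem{AS} J. Agler, M. Stankus, $m$-isometric transformations of
Hilbert space, II, \emph{Integr. Equ. Oper. Theory} \textbf{23} (1995),
1--48.

\bibitem{ACJS1} A. Anand, S. Chavan, Z. J. Jab{\l}o\'nski, J. Stochel,
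A solution to the Cauchy dual subnormality problem for $2$-isometries,
\emph{J. Funct. Anal.} \textbf{277} (2019), 108292.

\bibitem{ACJS2} A. Anand, S. Chavan, Z. J. Jab{\l}o\'nski, J. Stochel,
The Cauchy dual subnormality problem for cyclic $2$-isometries,
arXiv:2003.04090.

\bibitem{At} A. Athavale, On completely hyperexpansive operators,
\emph{Proc. Amer. Math. Soc.} \textbf{124} (1996), 3745--3752.

\bibitem{BS} C. Badea, L. Suciu, The Cauchy dual and $2$-isometric
liftings of concave operators, \emph{J. Math. Anal. Appl.} \textbf{472}
(2019), 1458--1474.

\bibitem{Ch} S. Chavan, On operators Cauchy dual to $2$-hyperexpansive
operators, \emph{Proc. Edinb. Math. Soc.} \textbf{50} (2007), 637--652.

\bibitem{CGR} S. Chavan, S. Ghara, Md. R. Reza, The Cauchy dual
subnormality problem via de Branges--Rovnyak spaces, \emph{Studia Math.}
\textbf{265} (2022), 315--341.

\bibitem{CJJS} S. Chavan, Z. J. Jab{\l}o\'nski, I. B. Jung, J. Stochel,
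Subnormality of $B$-operators of class $\mathscr S$, arXiv:2611.31997.

\bibitem{Co} J. B. Conway, \emph{The Theory of Subnormal Operators},
Math. Surveys Monographs \textbf{36}, Amer. Math. Soc., Providence, RI,
1991.

\bibitem{JK} Z. J. Jab{\l}o\'nski, J. Ko\'smider, $m$-isometric
composition operators on directed graphs with one circuit,
arXiv:1907.09222.

\bibitem{KS} M. N. Khasnis, V. M. Sholapurkar, Cyclic analytic
$2$-isometry of finite rank and Cauchy dual subnormality problem,
arXiv:2309.03588.

\bibitem{R88} S. Richter, Invariant subspaces of the Dirichlet shift,
\emph{J. Reine Angew. Math.} \textbf{386} (1988), 205--220.

\bibitem{R91} S. Richter, A representation theorem for cyclic analytic
two-isometries, \emph{Trans. Amer. Math. Soc.} \textbf{328} (1991),
325--349.

\bibitem{Sh} S. Shimorin, Wold-type decompositions and wandering
subspaces for operators close to isometries, \emph{J. Reine Angew.
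Math.} \textbf{531} (2001), 147--189.
\end{thebibliography}
\end{document}
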